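\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{sublemma}{Lemma}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Vbar}{{\overline V}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\of}{\subseteq}
\newcommand{\image}{\mathbin{\hbox{\tt\char'42}}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ZFC}{\textup{ZFC}}
\newcommand{\HOD}{\textup{HOD}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\seq}[1]{\langle #1\rangle}
\title{Large cardinals turn covering into approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{MSC: 03E55, 03E40, 03E45. Keywords: large cardinals, forcing, covering, weak extender models.}}

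\begin{abstract}
Suppose that an extension $V\of\Vbar$ preserves cofinalities and has the $\delta$ cover property, and that $\kappa>\delta$ is supercompact in $\Vbar$. Then it factors as $V\of V^*\of\Vbar$, where the first step adds no sequences of ordinals of length less than $\kappa$, the second has the $\kappa$ approximation and cover properties, and $\kappa$ is supercompact in $V^*$. In particular, $V$ already has many measurable, superstrong and partially supercompact cardinals. Under Vop\v enka's principle, $V\of\Vbar$ itself has the approximation property at some cardinal, and so $V$ is a weak extender model definable in $\Vbar$. No homogeneity or preservation of stationary sets is assumed. The hypothesis on cofinalities cannot be omitted.
\end{abstract}

\section{Introduction}

When must the large cardinals of an extension come from the ground model? Hamkins \cite{Hamkins} proved that they do, above $\delta$, if the extension has the $\delta$ approximation and $\delta$ cover properties, and he asked what happens without these hypotheses. The two have quite different characters. Covering is a mild requirement, met by every proper forcing and every forcing that adds no countable sequences. Approximation fails already when one adds a Cohen subset to a regular cardinal above $\delta$, and without it new large cardinals do appear. Kunen \cite{Kunen} showed that a branch through a Suslin tree can make a cardinal measurable, and Cheng, Friedman and Hamkins \cite{CFH} used this method to obtain a proper class of supercompact cardinals over an inner model with none. They asked \cite[Question 14]{CFH} whether forcing can produce a supercompact cardinal over a universe with no measurable cardinals at all.

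This article shows that for extensions preserving cofinalities, the large cardinals of the extension supply the missing hypothesis themselves. Let $V\of\Vbar$ be such an extension, not necessarily obtained by forcing, with the $\delta$ cover property. The Main Theorem says that if $\kappa>\delta$ is supercompact in $\Vbar$, then the sets whose small pieces lie in $V$ generate a model $V^*$ of \ZFC\ in which $\kappa$ is supercompact. Hamkins's theorem applies to $V^*\of\Vbar$. Thus any creation of large cardinals from $\kappa$ upward takes place in the step $V\of V^*$, which, like Kunen's forcing, adds no short sequences. Since $V^*_\kappa=V_\kappa$, the ground model has all the local large cardinals that reflect below a supercompact cardinal. Under Vop\v enka's principle one can choose $\kappa$ so that $V^*=V$, and the approximation property holds outright.

The closest earlier results concern \HOD. Woodin \cite{Woodin} proved from the \HOD\ hypothesis that \HOD\ is a weak extender model for the supercompactness of any extendible cardinal. For a cardinal $\kappa$ that is merely supercompact, the same hypothesis gives unboundedly many measurable cardinals of \HOD\ below $\kappa$ (see Cheng \cite{Cheng}), and Goldberg \cite{Goldberg} showed that $\kappa$ is then supercompact in an inner model that contains \HOD\ and adds to it no sequences of length less than $\kappa$. The conclusion of the Main Theorem is modeled on Goldberg's. What all such arguments need is that the set $j\image\lambda$, for a supercompactness embedding $j$, belong to the image of the inner model. The established tool is Solovay's lemma \cite{Solovay}, which defines $j\image\lambda$ from a partition into stationary sets. It requires the inner model to know which of its sets are truly stationary, and an extension that preserves cofinalities may destroy stationary sets at one cardinal after another.

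We replace Solovay's lemma with a definition of $j\image\lambda$ from cofinalities. To each $\xi<\sup j\image\lambda$ we attach an ordinal $\chi(\xi)$ whose cofinality is a double successor cardinal when $\xi$ is in the range of $j$, and the successor of a singular cardinal when it is not. Covering puts enough of $\chi$ into $j(V)$, which can then tell the two cases apart.

Some limits should be stated at once. By Kunen's example, the supercompact cardinal $\kappa$ need not itself be large in $V$. We answer the question of \cite{CFH} only for the extensions described above, and for proper forcing, where Solovay's lemma suffices. We make no claim about extensions without the cover property. Finally, covering alone does not imply approximation, however large the cardinals of $\Vbar$ may be; the last section gives a counterexample.

\section{The Main Theorem}

Throughout, $V\of\Vbar$ are transitive models of \ZFC\ with the same ordinals, and $V$ is a class of $\Vbar$, meaning that $\Vbar$ satisfies \ZFC\ in the language with a predicate for $V$. We work in $\Vbar$, where all cardinalities and cofinalities are computed unless we say otherwise. The letter $\delta$ denotes an uncountable regular cardinal.

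\begin{definition}[Hamkins]
The {\it $\delta$ approximations} to a set $A\of V$ are the sets $A\cap a$, for $a\in V$ with $|a|^V<\delta$. The extension $V\of\Vbar$ has the {\it $\delta$ approximation property} if every $A\of V$ in $\Vbar$ whose $\delta$ approximations all lie in $V$ is itself in $V$. It has the {\it $\delta$ cover property} if every $A\of V$ in $\Vbar$ with $|A|<\delta$ is contained in some $B\in V$ with $|B|^V<\delta$.
\end{definition}

\begin{definition}
The extension $V\of\Vbar$ {\it preserves cofinalities above $\delta$} if every regular cardinal of $V$ that is at least $\delta$ is regular in $\Vbar$.
\end{definition}

In this case the two models have the same cardinals from $\delta$ on, and they agree on the cofinality of any ordinal whose cofinality in either model is at least $\delta$. We use the following results.

\begin{fact}[Hamkins {\cite[Theorems 3 and 10, and Section 3]{Hamkins}}]\label{H}
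Suppose that $\kappa$ is regular and $W\of\Vbar$ has the $\kappa$ approximation and cover properties.
\begin{enumerate}
\item If $U$ is a $\kappa$-complete ultrafilter on a set of $W$, then $U\cap W\in W$.
\item If $j$ is the ultrapower embedding of $\Vbar$ by a $\kappa^+$-complete ultrafilter, then $j\restrict x\in W$ for every $x\in W$.
\item A cardinal above $\kappa$ that is measurable, strong, Woodin, supercompact, almost huge or huge in $\Vbar$ has the same property in $W$.
\end{enumerate}
\end{fact}

\begin{fact}[Solovay \cite{Solovay}]\label{SCH}
The singular cardinals hypothesis holds above a strongly compact cardinal $\kappa$. Consequently, if $\rho>\kappa$ is a strong limit cardinal, then $\nu^{<\rho}\leq\nu^+$ for every cardinal $\nu\geq\rho$.
\end{fact}

\begin{maintheorem}\label{Main}
Suppose that $V\of\Vbar$ has the $\delta$ cover property and preserves cofinalities above $\delta$, and that $\kappa>\delta$ is supercompact in $\Vbar$. Then there is an inner model $V^*$ of \ZFC, with $V\of V^*\of\Vbar$, such that:
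\begin{enumerate}
\item A set of ordinals is in $V^*$ if and only if all its $\kappa$ approximations over $V$ are in $V$.
\item $V^*_\kappa=V_\kappa$, and every sequence of ordinals in $V^*$ of length less than $\kappa$ is in $V$.
\item $V^*\of\Vbar$ has the $\kappa$ approximation and cover properties.
\item $\kappa$ is supercompact in $V^*$. Indeed, suppose that $\kappa\leq\lambda<\theta=\beth_\theta$ and that $U$ is the projection to $P_\kappa\lambda$ of a normal fine measure on $P_\kappa\theta$. Then $V\cap P_\kappa\lambda\in U$ and $U\cap V^*\in V^*$.
\end{enumerate}
\end{maintheorem}

In Woodin's terminology, statement 4 makes $V^*$ a {\it weak extender model} for the supercompactness of $\kappa$.

\begin{proof}
Fix $\theta=\beth_\theta>\kappa$, and let $j:\Vbar\to\Mbar$ be the ultrapower by any normal fine measure on $P_\kappa\theta$. So $j$ has critical point $\kappa$, $j(\kappa)>\theta$ and $\Mbar^\theta\of\Mbar$. Let $M=\bigcup_\alpha j(V_\alpha)$. Then $M_\kappa=V_\kappa$, and by elementarity $M\of\Mbar$ has the $\delta$ cover property and preserves cofinalities above $\delta$. The closure of $\Mbar$ now gives the following.
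\begin{itemize}
\item[(a)] $M\of\Vbar$ has the $\delta$ cover property.
\item[(b)] Every regular cardinal of $M$ in $[\delta,\theta)$ is regular. Hence $M$ and $\Vbar$ have the same cardinals in this interval.
\item[(c)] If $\gamma$ is any ordinal with $\delta\leq\cof(\gamma)<\theta$, then $\cof^M(\gamma)=\cof(\gamma)$.
\end{itemize}
These statements are also true with $V$ in place of $M$. Most of the work goes into showing that $j\image\lambda\in M$ for every $\lambda<\theta$.

For a cardinal $\lambda$ in $[\kappa,\theta)$, write $\lambda^*=\beth_{\lambda^+}$. This is a strong limit cardinal of cofinality $\lambda^+$, and it is below $\theta$. Note also that $\mu^{+\alpha}<\theta$ whenever $\mu,\alpha<\theta$. Our first lemma is a variant of Magidor's covering theorem (see \cite{AM}), proved by Silver's counting argument.

\begin{sublemma}\label{Cover}
Let $W$ be either $V$ or $M$, and let $\lambda$ be a cardinal in $[\kappa,\theta)$. Suppose that $X\of H\in W$, where $|H|<\theta$ and $|X|\leq\lambda$. Then $X$ is contained in a set of $W$ of size less than $\lambda^*$.
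\end{sublemma}

\begin{proof}
Let $\rho=\lambda^*$, and call a set {\it small} if it has size less than $\rho$. After enumerating $H$ in $W$, we may assume that $H$ is an ordinal below $\theta$. Suppose that the lemma fails, and let $\nu$ be the least ordinal with a subset $X$ of size at most $\lambda$ that is contained in no small set of $W$. Then $X$ is cofinal in $\nu$, and $\nu>\rho$ because $\cof(\rho)>\lambda$. By minimality $\nu$ is a cardinal of $W$, and hence a cardinal. It is singular, of cofinality $\tau\leq\lambda$.

Suppose first that $\tau<\delta$. Cover each of $\tau$ many initial segments of $X$, whose union is $X$, by a small set of ordinals in $W$. By the $\delta$ cover property these sets belong to a family in $W$ of fewer than $\delta$ many small sets of ordinals. The union of that family is small and covers $X$, a contradiction.

So $\tau\geq\delta$, and therefore $\cof^W(\nu)=\tau$. Fix in $W$ a continuous increasing sequence $\seq{\nu_i\mid i<\tau}$ of cardinals cofinal in $\nu$, with $\nu_0\geq\rho$. By Fact \ref{SCH} and the agreement on cardinals, we may fix in $W$ enumerations $\seq{Y^i_\zeta\mid\zeta<\nu_i^+}$ of the small subsets of $\nu_i$ that lie in $W$. By the minimality of $\nu$, there is a function $h$ with $X\cap\nu_i\of Y^i_{h(i)}$ for all $i<\tau$.

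For each small $a\of\nu$ in $W$, let $g_a(i)$ be the least $\zeta$ with $a\cap\nu_i=Y^i_\zeta$. Thus $g_a\in W$. We claim that for some $a$, the set of $i$ with $h(i)<g_a(i)$ is stationary. If not, then each $g_a$ is bounded by $h$ on a club. Fix injections $k_i:h(i)+1\to\nu_i$. By Fodor's lemma, each function $i\mapsto k_i(g_a(i))$ is bounded below $\nu$ on some stationary set, and its restriction to that set determines $a$. Since $\nu_i^\tau\leq\nu_i^+<\nu$, there are only $\nu$ many bounded partial functions from $\tau$ to $\nu$. But by K\"onig's theorem in $W$, there are at least $(\nu^+)^W=\nu^+$ many sets $a$. This proves the claim.

Fix such an $a$, and choose in $W$ surjections $e_i:\nu_i\to g_a(i)+1$. By Fodor's lemma again, there are a stationary set $S\of\tau$ and ordinals $\zeta_i<\nu_i$ for $i\in S$, bounded below $\nu$, with $e_i(\zeta_i)=h(i)$. By minimality, $\set{\zeta_i\mid i\in S}$ is contained in a small set $Z\in W$. Let $\rho'<\rho$ bound the order types of the sets $Y^i_{h(i)}$. Now take the union of those sets $Y^i_{e_i(\zeta)}$, for $i<\tau$ and $\zeta\in Z\cap\nu_i$, that have order type at most $\rho'$. This union is a small set of $W$, and it contains $X\cap\nu_i$ for every $i\in S$. So it covers $X$, a contradiction.
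\end{proof}

We record one consequence. Suppose that $\seq{\tau_\alpha\mid\alpha<\lambda}\in V$ is a sequence of regular cardinals above $\lambda^*$, bounded below $\theta$. Then
\begin{equation}\label{Dom}
\text{every function in $\textstyle\prod_{\alpha<\lambda}\tau_\alpha$ is pointwise below one in $V$.}
\end{equation}
Indeed, cover the range of the function by a set $Z\in V$ of size less than $\lambda^*$, and use the function $\alpha\mapsto\sup(Z\cap\tau_\alpha)+1$, which belongs to the same product.

To apply Lemma \ref{Cover} to subsets of the range of $j$, we need a first, crude cover in $M$. The argument adapts Shelah's construction of J\'onsson algebras from scales \cite{Shelah}.

\begin{sublemma}\label{Crude}
If $x\in V$ and $|x|<\theta$, then $j\image x$ is contained in a set of $M$ of size less than $\theta$.
\end{sublemma}

\begin{proof}
By enumerating $x$ in $V$, it suffices to treat the case where $x$ is a regular cardinal $\nu$ in $[\kappa,\theta)$. Let $\mu=\nu^*$, $\sigma=\mu^{+\nu}$ and $P=\prod_{i<\nu}\mu^{+i+1}$. By Fact \ref{SCH}, the set $P\cap V$ has size at most $\sigma^+$, and this is also true in $V$. Given $\sigma$ many members of $P$, we obtain a member of $P$ eventually dominating each of them by exceeding, at coordinate $i$, the first $\mu^{+i}$ many. Carrying this out in $V$ for each proper initial segment of an enumeration of $P\cap V$, and using (\ref{Dom}), we find a sequence $\seq{f_\beta\mid\beta<\sigma^+}\in V$ of members of $P$ such that every $g\in P$ is eventually dominated by $f_\beta$ for all sufficiently large $\beta$.

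Fix in $V$ bijections $b_\beta:\beta\to|\beta|$ for $\mu\leq\beta<\sigma$, and consider these three partial functions of $V$:
\[
p(\beta,i)=f_\beta(i),\qquad q(\beta,\zeta)=b_\beta(\zeta),\qquad r(\zeta)=\text{the $i<\nu$ with $|\zeta|=\mu^{+i}$.}
\]
By (c), the model $M$ has a club $C\of\sup j\image\sigma^+$ of order type $\sigma^+$ and a club $C'\of\sup j\image\nu$ of order type $\nu$. Let $H\in M$ be the closure of $C\cup C'$ under $j(p)$, $j(q)$ and $j(r)$. It has size $\sigma^+<\theta$. The set $Y=\set{\zeta\mid j(\zeta)\in H}$ is closed under $p$, $q$ and $r$. Since $j$ is continuous at ordinals of countable cofinality, $Y$ is unbounded in both $\sigma^+$ and $\nu$.

Let $B$ be the set of $i\in Y\cap\nu$ for which $Y\cap\mu^{+i+1}$ is bounded in $\mu^{+i+1}$. Choose $g\in P$ with $g(i)=\sup(Y\cap\mu^{+i+1})$ for $i\in B$, and choose $\beta\in Y$ such that $f_\beta$ eventually dominates $g$. For $i\in B$ we have $f_\beta(i)\in Y$, and so $f_\beta(i)\leq g(i)$. Hence $B\of i_0$ for some $i_0<\nu$.

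We claim that $[i_0,\nu)\of Y$. Suppose that $i'\in[i_0,\nu)$ is not in $Y$, and let $i$ be the least element of $Y$ above $i'$. Since $Y$ is unbounded in $\mu^{+i+1}$, there is $\beta\in Y\cap\mu^{+i+1}$ with $|Y\cap\beta|=\mu^{+i}$. The map $b_\beta$ sends $Y\cap\beta$ injectively into $Y\cap\mu^{+i}$, which therefore has size $\mu^{+i}$. So $Y$ has an element $\zeta$ in $[\mu^{+i'},\mu^{+i})$. But then $r(\zeta)\in Y\cap[i',i)$, contrary to the choice of $i$.

It follows that $j\image\nu\of\set{\xi\mid j(i_0)+\xi\in H}$, which is a set of $M$ of size less than $\theta$.
\end{proof}

We come to the heart of the proof.

\begin{sublemma}\label{Key}
$j\image\lambda\in M$ for every $\lambda<\theta$.
\end{sublemma}

\begin{proof}
We may assume that $\lambda$ is a regular cardinal and $\lambda\geq\kappa$. By Lemmas \ref{Crude} and \ref{Cover}, there is a set $t\in M$ with
\[
j\image\lambda\of t\of\sup j\image\lambda\qquad\text{and}\qquad|t|<\lambda^*.
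\]
Let $\mu=(\lambda^*)^*$, let $\tau_\alpha=\mu^{+\alpha+2}$ for $\alpha<\lambda$, and let $P=\prod_{\alpha<\lambda}\tau_\alpha$. For $\xi\in t$ define
\[
\chi(\xi)=\sup\set{j(f)(\xi)\mid f\in P}.
\]
The supremum is not attained, since we may add $1$ to any $f\in P$.

Let us compute the cofinality of $\chi(\xi)$. If $\xi=j(\alpha)$, then $\chi(\xi)=\sup j\image\tau_\alpha$, which has cofinality $\mu^{+\alpha+2}$. Suppose instead that $\xi$ is not in the range of $j$, and let $\alpha<\lambda$ be least with $\xi<j(\alpha)$. Then $\alpha$ is a limit ordinal, and $j(\beta)<\xi$ for all $\beta<\alpha$. Let $\sigma=\mu^{+\alpha}$. The value $j(f)(\xi)$ depends only on $f\restrict\alpha$, and by Fact \ref{SCH} there are at most $\sigma^+$ many such restrictions. So $\cof(\chi(\xi))\leq\sigma^+$. On the other hand, given $f_\zeta\in P$ for $\zeta<\sigma$, choose $g\in P$ such that $g(\beta)>f_\zeta(\beta)$ whenever $\beta<\alpha$ and $\zeta<\mu^{+\beta}$. Each $f_\zeta$ is below $g$ on a final segment of $\alpha$, and so $j(f_\zeta)(\xi)<j(g)(\xi)$. Hence $\cof(\chi(\xi))=\sigma^+=\mu^{+\alpha+1}$. As $\alpha$ is a limit ordinal, this is none of the cardinals $\tau_\beta$. We have shown that
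\begin{equation}\label{Decode}
j\image\lambda=\set{\xi\in t\mid \cof(\chi(\xi))=\mu^{+\beta+2}\text{ for some }\beta<\lambda}.
\end{equation}
In both cases, moreover, $\mu<\cof(\chi(\xi))<\theta$.

Next we show that $\chi\in M$. By (\ref{Dom}), the functions in $P\cap V$ suffice in the definition of $\chi$. By Lemma \ref{Crude}, there is a set $F\in M$ of fewer than $\theta$ many ordinal-valued functions on $j(\lambda)$ that contains $j\image(P\cap V)$. Every value of $\chi$ is then a limit point of $\set{g(\xi)\mid g\in F,\ \xi\in t}$. The set of these limit points belongs to $M$ and has size less than $\theta$. So Lemma \ref{Cover}, applied with $\lambda^*$ in place of $\lambda$, gives a set of ordinals $R\in M$ with $\ran\chi\of R$ and $|R|<\mu$.

For each $\xi\in t$, the set $R\cap\chi(\xi)$ is bounded in $\chi(\xi)$, because $\cof(\chi(\xi))>\mu$. Choose $f_\xi\in P$ with $j(f_\xi)(\xi)>\sup(R\cap\chi(\xi))$. Since $|t|<\mu$, these functions have a common pointwise bound $f\in P$, and by (\ref{Dom}) we may take $f\in V$. Now for every $\xi\in t$,
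\[
\chi(\xi)=\text{the least element of $R$ above }j(f)(\xi).
\]
Since $t$, $R$ and $j(f)$ are in $M$, so is $\chi$. Finally, by (b) and (c), the model $M$ evaluates the right-hand side of (\ref{Decode}) correctly. So $j\image\lambda\in M$.
\end{proof}

From here on we use only Lemma \ref{Key}, and make no further appeal to the hypotheses on $\delta$. Call a set of ordinals {\it approximated} if all its $\kappa$ approximations over $V$ are in $V$.

\begin{sublemma}\label{Identify}
The extension $V\of\Vbar$ has the $\kappa$ cover property, and a bounded subset of $\theta$ is in $M$ if and only if it is approximated.
\end{sublemma}

\begin{proof}
Let $\lambda<\theta$. If $a\of\lambda$ has size less than $\kappa$, then $j(a)=j\image a$ is contained in $j\image\lambda$, a set of $M$ of order type less than $j(\kappa)$. By elementarity, $a$ is contained in a set of $V$ of order type less than $\kappa$. Since $\theta$ can be taken arbitrarily large, this gives the $\kappa$ cover property.

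If $A\of\lambda$ is approximated, then by elementarity all the $j(\kappa)$ approximations to $j(A)$ over $M$ are in $M$. In particular $j(A)\cap j\image\lambda\in M$. Pulling this set back along the increasing enumeration of $j\image\lambda$ shows that $A\in M$.

Conversely, suppose that $A\of\lambda$ is in $M$, and let $a\of\lambda$ be a set of $V$ of size less than $\kappa$. By the previous paragraph $a\in M$, and so $A\cap a\in M$. The image of $A\cap a$ under the transitive collapse of $a$ lies in $M_\kappa=V_\kappa$. Hence $A\cap a\in V$.
\end{proof}

Let $V^*$ be the class of sets coded by approximated sets of ordinals, where as usual a code for $x$ describes the membership relation on the transitive closure of $\{x\}$. Clearly $V\of V^*$. We claim that
\begin{equation}\label{Levels}
V^*\cap\Vbar_\theta=M_\theta .
\end{equation}
Since $\theta=\beth_\theta$, each element of $M_\theta$ has a code in $M$ that is bounded in $\theta$, and so it is in $V^*$. Conversely, suppose that $x\in V^*$ has rank less than $\theta$. By Lemma \ref{Identify}, $x$ belongs to the model $M'$ obtained from some sufficiently large $\theta'\geq\theta$. There it has a code bounded in $\theta$. This code is approximated, and so it lies in $M$. Thus $x\in M$.

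Equation (\ref{Levels}) holds for every choice of $\theta$ and $j$. It follows that $V^*$ is transitive and closed under the G\"odel operations, that it contains $V^*\cap\Vbar_\alpha$ for each $\alpha$, and that it contains a well-ordering of each of its elements. So $V^*$ is an inner model of \ZFC. Statement 1 follows from (\ref{Levels}) and Lemma \ref{Identify}.

We have $V^*_\kappa=M_\kappa=V_\kappa$. If $a\in V^*$ is a set of fewer than $\kappa$ many ordinals, then $a\of b$ for some $b\in V$ of size less than $\kappa$, and so $a=a\cap b\in V$. This proves statement 2.

For statement 3 it suffices to consider sets of ordinals. The $\kappa$ cover property passes from $V$ to $V^*$. If all the $\kappa$ approximations to $A$ over $V^*$ are in $V^*$, then $A$ is approximated by statement 2, and so $A\in V^*$.

Finally, the measure in statement 4 is $U=\set{X\of P_\kappa\lambda\mid j\image\lambda\in j(X)}$ for an embedding $j$ as above. By Lemma \ref{Key} it contains $V\cap P_\kappa\lambda$, which is $(P_\kappa\lambda)^{V^*}$. By statement 3 and Fact \ref{H}, we have $U\cap V^*\in V^*$. This is a normal fine measure in $V^*$, and so $\kappa$ is supercompact there.
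\end{proof}

The first step of the factorization can be nontrivial. Following \cite{Kunen,CFH}, begin with a Laver indestructible supercompact cardinal $\kappa$, and factor the forcing that adds a Cohen subset of $\kappa$ as adding first a $\kappa$-Suslin tree and then a branch through it. Let $V$ be the model with the tree, and $\Vbar$ the model with the branch. The Main Theorem applies and $V^*=\Vbar$, but $\kappa$ is not weakly compact in $V$.

The second half of the proof applies whenever the conclusion of Lemma \ref{Key} is available. Combining it with Solovay's lemma gives the same factorization for proper forcing, including forcing that collapses cardinals.

\begin{theorem}\label{Proper}
The conclusion of the Main Theorem holds if $\Vbar$ is a proper forcing extension of $V$ and $\kappa$ is supercompact in $\Vbar$. Moreover, under either hypothesis it holds with $V$ replaced by any inner model $W$ of \ZFC\ with $V\of W\of\Vbar$.
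\end{theorem}

\begin{proof}
Let $j$, $\Mbar$ and $M$ be as before, and let $\lambda\in[\kappa,\theta)$ be regular. In $V$, partition the ordinals below $\lambda$ of countable cofinality into stationary sets $\seq{S_\alpha\mid\alpha<\lambda}$. By properness they remain stationary. Let $\seq{T_\xi\mid\xi<j(\lambda)}$ be the image of this partition under $j$, and let $\gamma=\sup j\image\lambda$. Since $j$ is continuous at ordinals of countable cofinality, $T_\xi\cap\gamma$ is stationary in $\gamma$ exactly when $\xi\in j\image\lambda$. The model $\Mbar$ is correct about this by closure, and $M$ is correct about it because $\Mbar$ is a proper forcing extension of $M$. So $j\image\lambda\in M$, and the proof continues from Lemma \ref{Identify}. For the last assertion, note that $j\image\lambda\in M\of\bigcup_\alpha j(W_\alpha)$.
\end{proof}

\section{Consequences of the Main Theorem}

We first see what a single supercompact cardinal in the extension requires of the ground model.

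\begin{corollary}\label{Local}
Assume the hypotheses of the Main Theorem or of Theorem \ref{Proper}.
\begin{enumerate}
\item In $V$, the cardinal $\kappa$ is a limit of measurable cardinals, of Woodin cardinals, of superstrong cardinals, and of cardinals $\alpha$ that are $\beth_{\alpha^+}$ supercompact.
\item Every cardinal above $\kappa$ that is measurable, strong, Woodin, supercompact, almost huge or huge in $\Vbar$ has that property in $V^*$.
\item If $\Vbar$ has a huge cardinal above $\kappa$, then $\kappa$ is a limit of huge cardinals in $V$. The same holds for almost huge cardinals.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement 2 is Fact \ref{H} applied to $V^*\of\Vbar$. Since $\kappa$ is supercompact in $V^*$, every $\Sigma_2$ statement with parameters in $V_\kappa$ that is true in $V^*$ holds in $V^*_\kappa=V_\kappa$. It then holds in $V$, because $\kappa$ is inaccessible. For each property in statements 1 and 3, the existence of a cardinal with that property above a given $\beta<\kappa$ is a $\Sigma_2$ statement true in $V^*$.
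\end{proof}

For the following forcing notions, therefore, the answer to \cite[Question 14]{CFH} is negative.

\begin{corollary}
If $V$ has no measurable cardinal below $\kappa$, then $\kappa$ cannot be made supercompact by proper forcing, nor by any forcing that preserves cofinalities and adds no countable sequences of ordinals.
\end{corollary}

\begin{proof}
An extension of the second kind satisfies the hypotheses of the Main Theorem with $\delta=\omega_1$. Apply Corollary \ref{Local}.
\end{proof}

This applies even when $\kappa$ is strongly compact in $V$, provided that it is the least measurable cardinal there.

With stronger large cardinals in $\Vbar$, the intermediate model disappears. Say that $\kappa$ is {\it extendible into $V$} if for arbitrarily large limit ordinals $\eta$ there is an elementary embedding $j:\Vbar_\eta\to\Vbar_{\eta'}$ with critical point $\kappa$ such that $j(\kappa)>\eta$ and $j(V_\alpha)\of V$ for all $\alpha<\eta$.

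\begin{theorem}\label{Extendible}
Suppose that $V\of\Vbar$ has the $\delta$ cover property and preserves cofinalities above $\delta$, and that $\kappa>\delta$ is extendible into $V$. Then $V\of\Vbar$ has the $\kappa$ approximation and cover properties, and $V$ is a weak extender model for the supercompactness of $\kappa$. Furthermore, if $j:\Vbar_\eta\to\Vbar_{\eta'}$ is an embedding as above and $\kappa\leq\alpha<\theta=\beth_\theta<\eta$, then $j\restrict V_\alpha\in V$.
\end{theorem}

\begin{proof}
The cardinal $\kappa$ is extendible and hence supercompact, so the Main Theorem applies. Let $j$ and $\theta$ be as in the statement, and let $\kappa\leq\lambda<\theta$. The set $j\image\theta$ induces a normal fine measure on $P_\kappa\theta$, whose projection to $P_\kappa\lambda$ concentrates on $V_{\lambda+1}$. This means that
\[
j\image\lambda\in j(V_{\lambda+1})\of V.
\]
Suppose that $A\of\lambda$ is in $V^*$. Then $A\cap a\in V_{\lambda+1}$ for every $a\of\lambda$ in $V_{\lambda+1}$ of order type less than $\kappa$. By elementarity, $j(A)\cap j\image\lambda\in j(V_{\lambda+1})\of V$, and so $A\in V$. Since $\lambda$ can be arbitrarily large, $V^*=V$, and the first assertions follow from the Main Theorem.

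For the last, choose in $V$ a surjection $e:\lambda\to V_\alpha$ with $\lambda<\theta$. The set $j\image V_\alpha$ is the image of $j\image\lambda$ under $j(e)$, and so it belongs to $V$. The map $j\restrict V_\alpha$ is the inverse of its Mostowski collapse.
\end{proof}

\begin{corollary}
Suppose that $V\of\Vbar$ has the $\delta$ cover property and preserves cofinalities above $\delta$. If $\kappa>\delta$ is extendible and $V$ is $\Sigma_2$ definable in $\Vbar$ from parameters in $\Vbar_\kappa$, then $V\of\Vbar$ has the $\kappa$ approximation property and $\kappa$ is supercompact in $V$.
\end{corollary}

\begin{proof}
Take $\eta>\kappa$ with $\Vbar_\eta\prec_{\Sigma_2}\Vbar$, and an embedding $j:\Vbar_\eta\to\Vbar_{\eta'}$ with critical point $\kappa$ and $j(\kappa)>\eta$. For $\alpha<\eta$, each element of $j(V_\alpha)$ satisfies the definition of $V$ in $\Vbar_{\eta'}$. Since $\eta'=\beth_{\eta'}$, it satisfies that definition in $\Vbar$. So $\kappa$ is extendible into $V$.
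\end{proof}

To treat arbitrary $V$, recall that for a class $B$, a cardinal $\kappa$ is {\it $B$-extendible} if for every $\eta>\kappa$ there is an elementary embedding
\[
j:\seq{\Vbar_\eta,{\in},B\cap\Vbar_\eta}\to\seq{\Vbar_{\eta'},{\in},B\cap\Vbar_{\eta'}}
\]
with critical point $\kappa$ and $j(\kappa)>\eta$. Vop\v enka's principle is equivalent to the statement that for every class $B$ there is a proper class of $B$-extendible cardinals; see \cite{SRK,Bagaria}. When we assume the principle in $\Vbar$, we include the classes definable from the predicate for $V$.

\begin{theorem}\label{VP}
Assume Vop\v enka's principle in $\Vbar$. If $V\of\Vbar$ has the $\delta$ cover property and preserves cofinalities above $\delta$, then for some $\kappa$:
\begin{enumerate}
\item $V\of\Vbar$ has the $\kappa$ approximation and cover properties, and $V$ is a weak extender model for the supercompactness of $\kappa$.
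\item $\Vbar$ has no new measurable, strong, Woodin, supercompact, almost huge or huge cardinals above $\kappa$.
\item $V$ is definable in $\seq{\Vbar,{\in}}$ from the parameter $P(\kappa)^V$.
\end{enumerate}
Moreover, Vop\v enka's principle holds in $V$.
\end{theorem}

\begin{proof}
Any $V$-extendible cardinal $\kappa>\delta$ is extendible into $V$. So statement 1 follows from Theorem \ref{Extendible}, and statement 2 from Fact \ref{H}. For statement 3 we use the ground model definability theorem, in the form due to Hamkins that is presented by Laver \cite{Laver}: an inner model with the $\kappa$ approximation and cover properties that computes $\kappa^+$ correctly is definable from its power set of $\kappa$.

Now let $B$ be a class of $V$, and let $\kappa>\delta$ be extendible for a class coding both $V$ and $B$. By Theorem \ref{Extendible}, for each $\alpha>\kappa$ and each witnessing embedding $j$ with sufficiently large domain, the restriction $j\restrict V_\alpha$ belongs to $V$. These restrictions witness in $V$ that $\kappa$ is $B$-extendible. There is a proper class of such $\kappa$.
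\end{proof}

\begin{corollary}
If $V\of\Vbar$ has the $\delta$ cover property and preserves cofinalities above $\delta$, then every Vop\v enka cardinal of $\Vbar$ above $\delta$ is a Vop\v enka cardinal in $V$.
\end{corollary}

\begin{proof}
If $\gamma$ is such a cardinal, apply the proof of Theorem \ref{VP} to $V_\gamma\of\Vbar_\gamma$, taking as classes all their subsets in $V$ and $\Vbar$, respectively.
\end{proof}

Some large cardinal hypothesis is needed in Theorem \ref{VP}. Over a model of the GCH, the Easton product adding a Cohen subset to every uncountable regular cardinal preserves cofinalities and adds no countable sequences, and it has the $\kappa$ approximation property for no $\kappa$.

\section{The Case of Extensions That Change Cofinalities}

One might hope that in Theorem \ref{VP} the preservation of cofinalities could be traded for more covering. It cannot. The following theorem places no upper bound on the large cardinals of $\Vbar$, and its hypothesis is compatible with Vop\v enka's principle \cite{BrookeTaylor}. The construction is in the spirit of the models of Bukovsk\'y and Dehornoy: we iterate measures and then adjoin the critical points.

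\begin{theorem}
Suppose that $\Vbar$ satisfies $V=\HOD$ and has a proper class of measurable cardinals. Then it has a definable inner model $V$ of \ZFC\ such that $V\of\Vbar$ has the $\omega_1$ cover property and the $\varepsilon$ cover property for every inaccessible $\varepsilon$, but has the $\delta$ approximation property for no $\delta$.
\end{theorem}

\begin{proof}
Call a measurable cardinal {\it isolated} if it is not a limit of measurable cardinals. Define a linear iteration with models $N_\alpha$ and maps $i_{\alpha\beta}$, starting from $N_0=\Vbar$ and taking direct limits at limit stages. At stage $\alpha$, let $\gamma_\alpha$ be the least isolated measurable cardinal of $N_\alpha$ that exceeds $\gamma_\beta^*$ for all $\beta<\alpha$. Take the ultrapower by the least normal measure on $\gamma_\alpha$ in the canonical well-ordering of $N_\alpha$, and let $\gamma^*_\alpha=i_{\alpha,\alpha+1}(\gamma_\alpha)$. The later maps fix both $\gamma_\alpha$ and $\gamma^*_\alpha$. Every element of $N_\alpha$ has the form
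\begin{equation}\label{Rep}
i_{0\alpha}(f)(\gamma_{\beta_1},\ldots,\gamma_{\beta_n}),\qquad\beta_1,\ldots,\beta_n<\alpha.
\end{equation}

We claim that if $\varepsilon$ is inaccessible and $\xi<\varepsilon$, then there is $\alpha<\varepsilon$ such that $i_{0\alpha}(\xi)$ is below both $\varepsilon$ and $\gamma_\alpha$. As long as $\alpha<\varepsilon$ and $\gamma_\beta\leq i_{0\beta}(\xi)$ for all $\beta<\alpha$, the functions in (\ref{Rep}) may be taken on finite powers of $\xi+1$, and so $i_{0\alpha}(\xi)<\varepsilon$. Suppose that this continues for $\varepsilon$ many stages. For each limit $\alpha<\varepsilon$, write $\gamma_\alpha=i_{\beta\alpha}(\zeta)$ with $\beta<\alpha$ and $\zeta\leq i_{0\beta}(\xi)$. By Fodor's lemma, the same $\beta$ and $\zeta$ serve for two stages $\alpha<\alpha'$. Then $\gamma_{\alpha'}=i_{\alpha\alpha'}(\gamma_\alpha)=\gamma^*_\alpha$, a contradiction. This proves the claim.

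So the image of each ordinal is eventually constant, and the direct limit of the whole iteration is an inner model $N$, with limit map $i:\Vbar\to N$. Also $i(\xi)<\varepsilon$ whenever $\varepsilon$ is inaccessible and $\xi<\varepsilon$. Since $N$ satisfies $V=\HOD$, we have $N=L[A]$ for a class of ordinals $A$ definable in $N$. Let $c$ be the class function $\gamma^*_\alpha\mapsto\gamma_\alpha$, and let
\[
V=L[A,c].
\]

To verify covering, observe that $\gamma^*_\alpha$ is the image in $N$ of $\gamma_\alpha\in N_\alpha$. So by (\ref{Rep}), there are $f$ and $\beta_1,\ldots,\beta_n<\alpha$ with
\[
\gamma_\alpha=c\bigl(i(f)(\gamma_{\beta_1},\ldots,\gamma_{\beta_n})\bigr).
\]
By induction, every element of $N$ is generated from finitely many members of $\ran i$ by forming tuples, applying functions and applying $c$. Given a set of ordinals $X$, we can therefore choose a set $F$ of size $|X|+\aleph_0$ such that $X$ lies in the closure of $i(F)$ under these operations. That closure belongs to $V$ and has size at most $i(|F|)$ there. This bound is $\omega$ when $X$ is countable, and is less than $\varepsilon$ when $\varepsilon$ is inaccessible and $|X|<\varepsilon$. The cover properties follow.

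Next, let $\gamma$ be an isolated measurable cardinal of $\Vbar$, and let $k:\Vbar\to Q$ be the ultrapower by its least normal measure $D$. We show that $V\of Q$. Let $\xi<\gamma$ be the supremum of the measurable cardinals below $\gamma$, and let $\alpha$ be least with $i_{0\alpha}(\xi)<\gamma_\alpha$. By the claim and its proof, $\alpha<\gamma$ and $i_{0\alpha}$ is the ultrapower by an extender in $\Vbar_\gamma$, formed with functions on finite powers of $\xi+1$. Hence $i_{0\alpha}(\gamma)=\gamma=\gamma_\alpha$, and the measure used at stage $\alpha$ is $i_{0\alpha}(D)$. By elementarity, $N_{\alpha+1}$ is the image of the class $Q$ under $i_{0\alpha}$. Since $Q$ contains the extender and is closed under $\gamma$-sequences, this image is the ultrapower of $Q$ by that extender, as computed in $Q$. So $N_{\alpha+1}$ is definable in $Q$ from parameters. The rest of the iteration is definable in $N_{\alpha+1}$ from $\gamma_\alpha^*$, and the part of $c$ produced before stage $\alpha$ lies in $\Vbar_\gamma\of Q$. Thus $A$ and $c$ are classes of $Q$, and $V\of Q$.

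Suppose finally that $V\of\Vbar$ has the $\delta$ approximation property. Choose an inaccessible $\varepsilon>\delta$ and an isolated measurable cardinal $\gamma>\varepsilon$. Then $V\of\Vbar$ has the $\varepsilon$ approximation and cover properties, and so Fact \ref{H} gives $k\image\gamma^+\in V\of Q$. But this set has order type $\gamma^+$ and is cofinal in $k(\gamma^+)$, which is a larger regular cardinal of $Q$. This is a contradiction.
\end{proof}

\end{document}
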